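\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}{\coloneqq}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathrm U}
\newcommand{\Cay}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The orthogonal--unitary crossover in chaotic scattering]{The orthogonal--unitary crossover in chaotic scattering via conical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering matrix $S$ of a chaotic cavity follows the circular orthogonal ensemble at zero magnetic field and the circular unitary ensemble at strong field. We determine its law throughout the crossover between the two, in the Hamiltonian model of Pandey and Mehta and for any number of channels. The eigenphases of $S\bar S$ form a determinantal process whose kernel is given by elementary double integrals. In particular, we obtain the conductance distribution for single-mode leads. The proof reduces the problem to averages of conical functions of antisymmetric matrices, which we evaluate in terms of Legendre functions and the Gindikin gamma function.
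\end{abstract}

\maketitle

\section{Introduction}

Random matrix theory describes the passage of waves through a cavity whose classical dynamics is chaotic. If the cavity is attached to leads carrying $N$ channels in all, then transport is governed by a unitary $N\times N$ scattering matrix $S$. For ideal leads, $S$ follows Dyson's circular orthogonal ensemble when time-reversal symmetry holds, and the circular unitary ensemble when this symmetry is fully broken \cite{BM,JPB,Br}. A weak magnetic field drives a crossover between the two. It accounts for the weak localisation of conductance in quantum dots, see the review \cite{Be}.

The microscopic model for the crossover takes the Hamiltonian from the Gaussian ensemble of Pandey and Mehta \cite{PM}. The law of $S$ in this model has resisted computation. By the supersymmetry method, Pluha\v r, Weidenm\"uller, Zuk, Lewenkopf and Wegner \cite{PWZLW} expressed the second moments $\E|S_{ab}|^2$ as threefold integrals. For many channels, the conductance autocorrelation \cite{Fr} and the leading correction to the density of transmission eigenvalues \cite{BC} are known. Full distributions have been found when the Hamiltonian model is replaced by the hypothesis that $S$ itself performs a Brownian motion \cite{Ra,FP,KP}. This is a different model, which Frahm and Pichard \cite{FP} matched with the microscopic one for many channels and small flux. To our knowledge, the law of $S$ in the Hamiltonian model has not been determined for any $N\ge2$. We determine it here for all $N$.

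\bigskip\noindent
Let $H=R+iA$ be an $M\times M$ Hermitian matrix, where $R$ is real symmetric and $A$ is real antisymmetric. The entries on and above the diagonal are independent centred Gaussian variables, with
\begin{equation}\label{eq:PM}
\E R_{jk}^2=\frac{1+\delta_{jk}}M,\qquad \E A_{jk}^2=\frac t{2M^2}\quad(j\ne k).
\end{equation}
The parameter $t>0$ is proportional to the square of the magnetic flux. Let $W$ consist of the first $N$ columns of the identity matrix. The scattering matrix at the band centre, for ideal leads, is
\begin{equation}\label{eq:S}
S_M=1-2iW^T(H+iWW^T)^{-1}W.
\end{equation}

Put $p\defi\lfloor N/2\rfloor$. For $S\in\U(N)$, the eigenvalues of $S\bar S$ are $e^{\pm2i\theta_1},\dots,e^{\pm2i\theta_p}$ with $0\le\theta_j\le\pi/2$, together with $1$ if $N$ is odd. All the angles vanish precisely when $S$ is symmetric. Our main result, Theorem \ref{th:main}, states that $S_M$ converges in law as $M\to\infty$, that the limit is invariant under $S\mapsto uSu^T$ for $u\in\U(N)$, and that the numbers $\xi_j=\cot\theta_j$ have the joint density
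\begin{equation}\label{eq:law}
\frac1{p!}\det\bigl[\phi_a(\xi_j)\bigr]_{a,j=1}^p\,\det\bigl[\psi_a(\xi_j)\bigr]_{a,j=1}^p
\end{equation}
on $(0,\infty)^p$. These properties determine the law. Here, $\phi_a(\xi)\defi-iP_{2a-1}(i\xi)$, where $P_\ell$ is the Legendre polynomial, and
\begin{equation}\label{eq:psi}
\psi_a(\xi)=c_a\int_1^\infty\!\!\int_0^1k_N(\xi,\lambda)\,\kappa P_{2a-1}(\kappa)\,\frac{1-e^{-t(\lambda^2-\kappa^2)}}{\lambda^2-\kappa^2}\,d\kappa\,d\lambda,
\end{equation}
with
\begin{equation}\label{eq:k}
c_a\defi\frac2\pi\,\frac{4a-1}{(N-2a)!\,(N+2a-1)!},\qquad
k_N(\xi,\lambda)\defi N!\;\Im\,\partial_\lambda^N\frac{(\lambda^2-1)^N}{(\lambda-i\xi)^{N+1}}.
\end{equation}

The case $N=2$ is that of a quantum dot with two single-mode leads. Its conductance is $T=|S_{12}|^2$, and we find that $T$ has the density
\begin{equation}\label{eq:PT}
1+\frac14\int_1^\infty\!\!\int_0^1\frac{\kappa^2e^{-t(\lambda^2-\kappa^2)}}{\lambda^2-\kappa^2}\;
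\partial_\lambda^2\Bigl[(\lambda^2-1)^2\,\partial_\lambda^2\frac{\lambda^2-1}{\sqrt{1+T(\lambda^2-1)}}\Bigr]d\kappa\,d\lambda
\end{equation}
on $(0,1)$. The corresponding densities in the two circular ensembles are $1/(2\sqrt T)$ and $1$ \cite{BM,JPB}. For leads with $N_1+N_2=N$ channels, the conductance $g=\sum_{a\le N_1<b}|S_{ab}|^2$ has the mean
\begin{equation}\label{eq:g}
\E g=\frac{N_1N_2}{N+1}\biggl[1+\frac{4N}{N-1}\int_1^\infty\!\!\int_{-1}^1\frac{\kappa(1+\kappa)^{N-1}}{(1+\lambda)^{N+1}}\,\frac{1-e^{-t(\lambda^2-\kappa^2)}}{\lambda^2-\kappa^2}\,d\kappa\,d\lambda\biggr].
\end{equation}
Thus the quantity computed in \cite{PWZLW} is a double integral.

Our strategy is to compute a transform of the law rather than its moments. Following Brouwer \cite{Br}, we first take $R$ from the Lorentzian ensemble, and we keep $A$ fixed. We then average the conical functions, that is, the products of powers of principal minors, of the imaginary part of the Hermitian matrix whose Cayley transform is $S$. Since these functions transform by a character under triangular matrices, the average splits into a ratio of Gindikin gamma functions and an integral over a unitary group. The latter is a determinant of Legendre functions, of the kind found by Berezin and Karpelevi\v c for complex Grassmannians \cite{BK}. Conical functions have been used to study products of antisymmetric random matrices by Kieburg, Forrester and Ipsen \cite{KFI}.

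The dependence on $M$ cancels from the gamma factors, and the transform can be inverted explicitly. The outcome, Theorem \ref{th:finite}, is that Equation \eqref{eq:law} already holds at finite $M$, for a generic fixed perturbation $A$ acting inside the cavity. The Gaussian in Equation \eqref{eq:psi} is then replaced by a ratio of polynomials built from the singular values of $A$.

\bigskip\noindent
The paper is organised as follows. In Section \ref{sec:law}, we describe the group action and the ensembles, state the two theorems, and prove them up to the computation of the transform. We also derive Equations \eqref{eq:PT} and \eqref{eq:g} there. The transform is computed in Section \ref{sec:conical}. Appendix \ref{app:leg} contains the facts on Legendre transforms that are needed to invert it. In Appendix \ref{app:univ}, we show that the Gaussian and the Lorentzian model have the same limit.

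\section{The law of the scattering matrix}\label{sec:law}

In this section, we set up the framework and reduce our theorems to a single identity, which is proved in Section \ref{sec:conical}. Throughout, $N\ge2$ is fixed and $p=\lfloor N/2\rfloor$.

\subsection{Preliminaries}

We write $[X]_j$ for the upper left $j\times j$ corner of a matrix $X$. If $Z$ is Hermitian, then its entrywise imaginary part $\Im Z=(Z-Z^T)/2i$ is real antisymmetric. The Cayley transform $\Cay(Z)\defi(Z-i)(Z+i)^{-1}$ is unitary, and
\begin{equation}\label{eq:skew}
\Cay(Z)-\Cay(Z)^T=-4(Z+i)^{-1}(\Im Z)(Z^T+i)^{-1}.
\end{equation}
We split $M\times M$ matrices into blocks of sizes $N$ and $n\defi M-N$. Equation \eqref{eq:S} then reads
\begin{equation}\label{eq:schur}
S_M=\Cay(Z),\qquad Z=H_{11}-H_{12}H_{22}^{-1}H_{21}=(W^TH^{-1}W)^{-1}.
\end{equation}

An element $g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ of $\mathrm{Sp}(2m,\R)$ acts birationally on Hermitian $m\times m$ matrices by $gZ=(aZ+b)J^{-1}$, where $J=cZ+d$. The symplectic relations give
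\begin{equation}\label{eq:cocycle}
\Im(gZ)=J^{-T}(\Im Z)J^{-1},\qquad d(gZ)=\bar J^{-T}\,dZ\,J^{-1}.
\end{equation}
We embed $\U(m)$ in $\mathrm{Sp}(2m,\R)$ by setting, for $u=d+ic$ with $c,d$ real,
\[
u\cdot Z\defi(dZ-c)(cZ+d)^{-1}.
\]
Then $\Cay(u\cdot Z)=\bar u\,\Cay(Z)\,\bar u^T$, and $o\cdot Z=oZo^T$ for orthogonal $o$.

\subsection{Radial coordinates}

Let $r=\lfloor m/2\rfloor$. By the normal form for unitary congruence \cite{Yo}, every $S\in\U(m)$ equals $uS_\theta u^T$ for some unitary $u$. Here, $S_\theta$ is the direct sum of plane rotations through angles $\theta_1,\dots,\theta_r\in[0,\pi/2]$, and of $1$ if $m$ is odd. The angles are determined, up to order, by the spectrum of $S\bar S$. We call $\xi_j\defi\cot\theta_j$ the \emph{radial coordinates} of $S$, and also of $Z$ if $S=\Cay(Z)$. We always list them in random order. By Equation \eqref{eq:skew}, they are all finite if and only if $\Im Z$ has rank $2r$.

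If $m=2r$ and $A$ is the direct sum of the blocks $a_j\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$, then $Z=iA$ has
\begin{equation}\label{eq:slice}
\xi_j=\tfrac12|a_j^{-1}-a_j|,\qquad\sin^2\theta_j=\frac{4a_j^2}{(1+a_j^2)^2}.
\end{equation}
We put $\delta(\xi)\defi\prod_j\xi_j\prod_{j<k}(\xi_k^2-\xi_j^2)$. The following is a case of the twisted Weyl integration formula.

\begin{lemma}\label{lem:weyl}
Under the Haar measure of $\U(m)$, the radial coordinates have a density proportional to $\delta(\xi)^2\prod_j(1+\xi_j^2)^{-m}$.
\end{lemma}

\begin{proof}
After right translation, the differential of $u\mapsto uS_\theta u^T$ at $1$ is $1-\mathrm{Ad}\,S_\theta$ on real antisymmetric matrices and $1+\mathrm{Ad}\,S_\theta$ on imaginary symmetric ones. For generic $\theta$, its kernel is the Lie algebra of the torus of all $S_\theta$. The Jacobian of $(u,\theta)\mapsto uS_\theta u^T$ is its determinant on the orthogonal complement. Up to a constant, this is
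\[
\prod_{j<k}(\sin^2\theta_j-\sin^2\theta_k)^2\prod_j\cos^2\theta_j\,(\sin\theta_j)^{2(m-2r)}.
\]
Substituting $\xi_j=\cot\theta_j$ gives the claim.
\end{proof}

\subsection{The Lorentzian ensemble}

A real symmetric $M\times M$ random matrix $R$ is \emph{Lorentzian} if its density is proportional to $|\det(R+i)|^{-M-1}$. This law is $\U(M)$-invariant, so that $\Cay(R)$ is distributed as $u^Tu$ for Haar $u$. Likewise, the density $|\det(Z+i)|^{-2m}$ on Hermitian $m\times m$ matrices corresponds under $\Cay$ to the Haar measure, and this family of laws is stable under taking corners. These facts go back to Hua \cite{Hu}, see also \cite{Br}, as does the change of variables in the next proof.

\begin{lemma}\label{lem:hua}
Let $R$ be Lorentzian of size $N+n$, where $n\ge N$. Fix a real antisymmetric $n\times n$ matrix $A$, and put
\begin{equation}\label{eq:Z}
Z\defi R_{11}-R_{12}(R_{22}+iA)^{-1}R_{21}.
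\end{equation}
Let $C\defi(1+R_{22}^2)^{1/2}$ and $Y\defi C^{-1}R_{21}$.
\begin{enumerate}
\item The law of $Z$ is $\U(N)$-invariant.
\item The matrix $R_{22}$ is Lorentzian and independent of $Y$, and the density of $Y$ is proportional to $\det(1+Y^TY)^{-n-(N+1)/2}$.
\item Write $Y^TY=\beta^T\beta$, where $\beta$ is upper triangular with positive diagonal. Then $\Im Z$ is distributed as $\beta^T[\Im(u\cdot iA)]_N\,\beta$, where $u\in\U(n)$ is Haar and independent of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The graph of $Z$ consists of the pairs $(f_1,x_1)$ such that $f=Rx$ and $f_2=-iAx_2$. Hence replacing $R$ by $(u\oplus1)\cdot R$ replaces $Z$ by $u\cdot Z$.

(2). With $X\defi R_{11}-Y^TR_{22}Y$, a Schur complement gives
\[
|\det(R+i)|=\det C\cdot|\det(X+i(1+Y^TY))|.
\]
Moreover, $dR=(\det C)^N\,dR_{22}\,dX\,dY$. Integrating over $X$, by scaling, proves the claim.

(3). The matrix $v\defi C^{-1}(R_{22}+i)$ is unitary, and Equation \eqref{eq:cocycle} gives
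\begin{equation}\label{eq:resolvent}
-C\,\Im\bigl((R_{22}+Z_0)^{-1}\bigr)\,C=\Im(v\cdot Z_0)
\end{equation}
for Hermitian $Z_0$. So $\Im Z=Y^T\Im(v\cdot iA)Y$. By (2), we may take $Y=o\binom\beta0$, where $o$ is Haar orthogonal and $o,\beta,v$ are independent. The law of $u\defi o^Tv$ is invariant under left multiplication by $\mathrm O(n)$, so it is determined by the law of $u^Tu=\Cay(R_{22})^{-1}$. Hence $u$ is Haar.
\end{proof}

\subsection{Legendre functions}

The operator $L\defi\partial_\xi(1+\xi^2)\partial_\xi$ is the Legendre operator on the imaginary axis. Its odd eigenfunction for the eigenvalue $\ell(\ell+1)$ is
\[
y_\ell(\xi)\defi\xi\;{}_2F_1\bigl(\tfrac{1-\ell}2,1+\tfrac\ell2;\tfrac32;-\xi^2\bigr).
\]
In particular, $\phi_a$ is a non-zero multiple of $y_{2a-1}$. For $\boldsymbol\ell\in\C^r$, $\xi\in[0,\infty)^r$ and $\ell\in\C$, we define
\[
E_{\boldsymbol\ell}(\xi)\defi\frac{\det[y_{\ell_k}(\xi_j)]_{j,k=1}^r}{\delta(\xi)},\qquad z_N(\ell)\defi\Gamma(N-\ell)\Gamma(N+1+\ell),
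\]
where $E_{\boldsymbol\ell}$ is extended by continuity to the zeros of $\delta$.

Given a positive increasing function $w$ on $[0,\infty)$, we let
\[
\psi^w_a(\xi)\defi c_a\int_1^\infty\!\!\int_0^1k_N(\xi,\lambda)\,\kappa P_{2a-1}(\kappa)\,\frac{1-w(\kappa)/w(\lambda)}{\lambda^2-\kappa^2}\,d\kappa\,d\lambda,
\]
and we denote by $\rho^w$ the expression \eqref{eq:law} formed with $\psi_a^w$. The integral converges absolutely, since Equation \eqref{eq:k} implies
\begin{equation}\label{eq:kbound}
|k_N(\xi,\lambda)|\le\mathrm{const}\cdot\lambda^N(\lambda+\xi)^{-N-1}\qquad(\lambda\ge1,\ \xi\ge0).
\end{equation}

\subsection{The main theorems}

We begin with the exact result in finite dimension.

\begin{theorem}\label{th:finite}
Let $n=2q\ge N$, and let $A$ be a real antisymmetric $n\times n$ matrix with eigenvalues $\pm ia_1,\dots,\pm ia_q$. Assume that the numbers $b_j\defi4a_j^2/(1+a_j^2)^2$ are distinct and lie in $(0,1)$. Define $Z$ by Equation \eqref{eq:Z}, with $R$ Lorentzian. Then the law of $S=\Cay(Z)$ is invariant under $S\mapsto uSu^T$, and its radial coordinates have the density $\rho^w$, where
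\[
w(\lambda)=\prod_{j=1}^q\bigl(1+b_j(\lambda^2-1)\bigr).
\]
Moreover, $\int_0^\infty\psi^w_a\phi_b\,d\xi=\delta_{ab}$ for $1\le a,b\le p$.
\end{theorem}

From now on, $\doteq$ denotes equality up to a non-zero factor that does not depend on $\boldsymbol\ell$.

\begin{proof}
The invariance is Lemma \ref{lem:hua}. We shall show that the law of $\xi$ and the function $\rho^w$ have the same integrals against the functions $E_{\boldsymbol\ell}$.

Let $\eta_j=(b_j^{-1}-1)^{1/2}$ be the radial coordinates of $iA$. By Proposition \ref{prop:transform} below, the $\xi_j$ are almost surely finite, and
\begin{equation}\label{eq:transform}
\E\,E_{\boldsymbol\ell}(\xi)\doteq\prod_{k=1}^pz_N(\ell_k)\cdot E_{(\ell_1,\dots,\ell_p,2p+1,2p+3,\dots,n-1)}(\eta)
\end{equation}
for $\boldsymbol\ell$ in a non-empty open subset of $\prod_k(0,2k-1)$.

For an odd function $f$, let $If$ be the odd polynomial of degree less than $n$ that agrees with $f$ at $\eta_1,\dots,\eta_q$, and write $If=\sum_{a=1}^q\gamma_a(f)\phi_a$. Each $\gamma_a$ is a finite linear combination of point evaluations. In the determinant on the right of Equation \eqref{eq:transform}, we may replace $y_{\ell_k}$ by $Iy_{\ell_k}$. The last $q-p$ functions are multiples of $\phi_{p+1},\dots,\phi_q$, so
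\begin{equation}\label{eq:transform2}
\E\,E_{\boldsymbol\ell}(\xi)\doteq\det\bigl[z_N(\ell_k)\gamma_a(y_{\ell_k})\bigr]_{a,k=1}^p.
\end{equation}

Consider $f_\lambda(x)\defi x/(\lambda^2+x^2)$. Since $w(\kappa)$ is an even polynomial of degree $n$ with the zeros $\pm i\eta_j$, we have
\[
i\,(If_\lambda)(-i\kappa)=\kappa\,\frac{1-w(\kappa)/w(\lambda)}{\lambda^2-\kappa^2}.
\]
Also, $i\phi_a(-i\kappa)=P_{2a-1}(\kappa)$. The orthogonality of the Legendre polynomials yields
\[
\gamma_a(f_\lambda)=(4a-1)\int_0^1\kappa P_{2a-1}(\kappa)\,\frac{1-w(\kappa)/w(\lambda)}{\lambda^2-\kappa^2}\,d\kappa.
\]
As $z_N(2a-1)=(N-2a)!\,(N+2a-1)!$, it follows that
\begin{equation}\label{eq:K}
\psi_a^w(\xi)=\frac{\gamma_a(K_N(\xi,\cdot))}{z_N(2a-1)},\qquad
K_N(\xi,x)\defi\frac2\pi\int_1^\infty k_N(\xi,\lambda)f_\lambda(x)\,d\lambda.
\end{equation}
By Proposition \ref{prop:kernel}, we therefore have $\psi_a^w(\xi)=O(\xi^{-N-1})$ and
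\begin{equation}\label{eq:psitransform}
\int_0^\infty\psi^w_a\,y_\ell\,d\xi=\frac{z_N(\ell)}{z_N(2a-1)}\,\gamma_a(y_\ell)\qquad(0<\ell<N).
\end{equation}

Taking $\ell=2b-1$ gives the biorthogonality. By Andr\'eief's identity, $\rho^w$ is then integrable with total mass $1$. Since $\det[\phi_a(\xi_j)]$ is a multiple of $\delta(\xi)$, the same identity and Equation \eqref{eq:psitransform} show that $\int E_{\boldsymbol\ell}\,\rho^w\,d\xi$ is a constant multiple of the right-hand side of Equation \eqref{eq:transform2}. By the uniqueness statement in Proposition \ref{prop:unique}, the law of $\xi$ is a multiple of $\rho^w\,d\xi$. The total masses agree, so the two are equal.
\end{proof}

\begin{theorem}[The crossover law]\label{th:main}
Let $N\ge2$ and $t>0$, and define $S_M$ by Equations \eqref{eq:PM} and \eqref{eq:S}. As $M\to\infty$, $S_M$ converges in law. The limit is invariant under $S\mapsto uSu^T$, $u\in\U(N)$, and its radial coordinates have the density \eqref{eq:law}. Moreover, $\int_0^\infty\psi_a\phi_b\,d\xi=\delta_{ab}$, so they form a determinantal process with kernel $\sum_{a=1}^p\phi_a(\xi)\psi_a(\xi')$.
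\end{theorem}

\begin{proof}
By Proposition \ref{prop:univ}, the limit exists and is unchanged if $R$ is taken to be Lorentzian. We may compute it along even $n=M-N$. By Proposition \ref{prop:border}, we may also replace all blocks of $A$ except $A_{22}$ by zero. Conditionally on $A_{22}$, Theorem \ref{th:finite} applies almost surely, and gives the radial density $\rho^{w_M}$ for a polynomial $w_M$.

In probability, $\max_ja_j^2\to0$ and $4\sum_ja_j^2=2\tr A_{22}^TA_{22}\to t$. It therefore suffices to treat deterministic sequences with $\max_jb_j\to0$ and $\sum_jb_j\to t$. Then $w_M(\lambda)\to w(\lambda)\defi e^{t(\lambda^2-1)}$ pointwise, and $\psi^w_a=\psi_a$. For $0\le\kappa\le1\le\lambda$, we have
\[
0\le\frac{w_M(\kappa)}{w_M(\lambda)}\le\frac1{1+e_N(b)(\lambda^2-1)^N},
\]
where the elementary symmetric function $e_N(b)$ tends to $t^N/N!$. By Equation \eqref{eq:kbound} and dominated convergence,
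\[
\sup_{\xi\ge0}\,(1+\xi)^{N+1}\bigl|\psi_a^{w_M}(\xi)-\psi_a(\xi)\bigr|\to0.
\]
Since $\deg\phi_b\le N-1$, the biorthogonality passes to the limit, and $\rho^{w_M}\to\rho^w$ in $L^1$. The invariant laws on $\U(N)$ with these radial densities therefore converge as well.
\end{proof}

\begin{remark}
Non-ideal leads are described by replacing $W$ with $W\gamma$, where $\gamma$ is real and invertible. This replaces $Z$ by $\gamma^{-1}Z\gamma^{-T}$ in Equation \eqref{eq:schur}. Their scattering matrix is thus a fixed fractional linear transform of the one in Theorem \ref{th:main}.
\end{remark}

\subsection{The conductance}

\begin{corollary}
For the limit law in Theorem \ref{th:main}, the mean conductance is given by Equation \eqref{eq:g}. If $N=2$, then $T=|S_{12}|^2$ has the density \eqref{eq:PT}.
\end{corollary}

\begin{proof}
Let $\tilde D_N\defi(-1)^N\partial_\lambda^N(\lambda^2-1)^N\partial_\lambda^N$, so that $k_N(\xi,\lambda)=\tilde D_Nf_\lambda(\xi)$.

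Put $\sigma\defi\E\sum_j\sin^2\theta_j$. The antisymmetric and symmetric parts of $S$ have the mean squared Hilbert--Schmidt norms $2\sigma$ and $N-2\sigma$. They lie in inequivalent irreducible representations of $\U(N)$, so for $a\ne b$,
\[
\E|S_{ab}|^2=\frac{2\sigma}{N(N-1)}+\frac{N-2\sigma}{N(N+1)}=\frac1{N+1}\Bigl[1+\frac{4\sigma}{N(N-1)}\Bigr].
\]
We have $\sigma=\sum_a\int\psi_a\phi_a(1+\xi^2)^{-1}d\xi$. Since $P_{2a-1}(1)=1$, the function $(\phi_a(\xi)-\xi)/(1+\xi^2)$ is an odd polynomial of degree less than $2a-1$. It is orthogonal to $\psi_a$, and so $\sigma=\sum_a\int\psi_af_1\,d\xi$. Next,
\[
\int_0^\infty k_N(\xi,\lambda)f_1(\xi)\,d\xi=\tilde D_N\frac\pi{2(1+\lambda)}=\frac\pi2\,\frac{2^NN!^2}{(1+\lambda)^{N+1}}.
\]
To sum over $a$, we take the odd part of the Legendre expansion
\[
\Bigl(\frac{1+\kappa}2\Bigr)^{N-1}=\sum_{\ell=0}^{N-1}\frac{(2\ell+1)\,(N-1)!^2}{(N-1-\ell)!\,(N+\ell)!}P_\ell(\kappa).
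\]
We find that $\sigma$ is $N^2$ times the double integral in Equation \eqref{eq:g}, as required.

Now let $N=2$. In $S=uS_\theta u^T$, we may take $u$ to be Haar in $\mathrm{SU}(2)$ without changing $T$. Then $(uu^T)_{12}$ is uniform on $i[-1,1]$, so $T=\sin^2\theta+v^2\cos^2\theta$, with $v$ uniform on $[0,1]$ and independent of $\theta$. Setting $\xi_0^2\defi T^{-1}-1$, the density of $T$ is
\begin{equation}\label{eq:abel}
\frac1{2\sqrt T}\int_{\xi_0}^\infty\frac{(1+\xi^2)\psi_1(\xi)}{\sqrt{\xi^2-\xi_0^2}}\,d\xi .
\end{equation}
Here, $c_1=1/\pi$. We split $\psi_1$ according to the two terms of $1-e^{-t(\lambda^2-\kappa^2)}$.

In the first term, the integral over $\kappa$ is the Legendre function $Q_1(\lambda)$. We have $\tilde D_2=(\tilde L-2)\tilde L$, where $\tilde L\defi\partial_\lambda(\lambda^2-1)\partial_\lambda$. Since $(\tilde L-2)Q_1=0$ and $(\lambda^2-1)Q_1'\to-1$ as $\lambda\to1$, Green's formula gives
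\[
\int_1^\infty k_2(\xi,\lambda)Q_1(\lambda)\,d\lambda=-\tilde Lf_\lambda(\xi)\big|_{\lambda=1}=\frac{4\xi}{(1+\xi^2)^2}.
\]
This contributes $1$ to \eqref{eq:abel}. In the second term, Fubini's theorem applies by Equation \eqref{eq:kbound}. The identities
\[
(1+\xi^2)k_2(\xi,\lambda)=-\tilde D_2\bigl[(\lambda^2-1)f_\lambda(\xi)\bigr],\qquad
\int_{\xi_0}^\infty\frac{f_\lambda(\xi)\,d\xi}{\sqrt{\xi^2-\xi_0^2}}=\frac\pi{2\sqrt{\lambda^2+\xi_0^2}}
\]
then produce the integral in \eqref{eq:PT}.
\end{proof}

\section{Averages of conical functions}\label{sec:conical}

It remains to establish Equation \eqref{eq:transform}. We show that $E_{\boldsymbol\ell}$ is, up to a constant, the unitary average of a conical function. Lemma \ref{lem:hua} then reduces the identity to a computation with gamma functions.

\subsection{The conical functions}

Let $r=\lfloor m/2\rfloor$. For a real $m\times m$ matrix $X$ that is antisymmetric or positive semidefinite, the minors $\det[X]_{2k}$ are non-negative. We define the \emph{conical function}
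\[
\Delta_{\mathbf s}(X)\defi\prod_{k=1}^r(\det[X]_{2k})^{s_k-s_{k+1}},\qquad s_{r+1}\defi0.
\]
For upper triangular $\beta$, it satisfies
\begin{equation}\label{eq:conical}
\Delta_{\mathbf s}(\beta^TX\beta)=\Delta_{\mathbf s}(\beta^T\beta)\,\Delta_{\mathbf s}(X).
\end{equation}

We call $\mathbf s$ \emph{admissible} if $1/(2m)>s_1\ge\dots\ge s_r\ge0$. In this case, we set
\[
\Phi^m_{\mathbf s}(Z)\defi\int_{\U(m)}\Delta_{\mathbf s}(\Im(u\cdot Z))\,du .
\]
The eigenvalues of $e^{i\alpha}\cdot Z$ have the form $\cot(\alpha+\alpha_j)$. Averaging first over the centre of $\U(m)$, we see that
\begin{equation}\label{eq:moment}
\sup_Z\int_{\U(m)}\|u\cdot Z\|^{1/2}\,du<\infty.
\end{equation}
Since $\Delta_{\mathbf s}(X)\le\|X\|^{2\sum s_k}$ and $2\sum s_k<1/2$, the integrand of $\Phi^m_{\mathbf s}$ is uniformly integrable. So $\Phi^m_{\mathbf s}$ is bounded and continuous. If $\Im Z$ has rank $2r$, then by the normal form, none of the rational functions $u\mapsto\det[\Im(u\cdot Z)]_{2k}$ vanishes identically. Hence they are non-zero almost everywhere, and $\Phi^m_{\mathbf s}(Z)>0$.

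\subsection{The invariant Laplacian}

In this subsection, $m=2r$. Let $\mathcal O$ be the set of Hermitian $Z$ for which $B(Z)\defi(\Im Z)^{-1}$ exists. Writing $Z=X+iA$, we equip $\mathcal O$ with the non-degenerate, indefinite metric
\[
\tr(B\,dZ^T\,B\,dZ)=\tr(B\,dX\,B\,dX)+\tr(B\,dA\,B\,dA).
\]
By Equation \eqref{eq:cocycle}, $B(gZ)=JBJ^T=\bar JB\bar J^T$. Hence the metric is invariant under $\mathrm{Sp}(2m,\R)$, and so is its Laplacian $\Box$.

\begin{lemma}\label{lem:radial}
On $\U(m)$-invariant functions, at points where $\delta(\xi)\ne0$, we have
\[
2\Box=\delta^{-1}\Bigl(\sum\nolimits_jL_j-\mathrm{const}\Bigr)\delta,
\]
where $L_j$ is the operator $L$ in the variable $\xi_j$.
\end{lemma}

\begin{proof}
Consider the slice formed by the matrices $iA$ in Equation \eqref{eq:slice}. The tangent vectors to the $\U(m)$-orbit at $iA$ are $\chi-A\chi A+i[\alpha,A]$, with $\chi$ real symmetric and $\alpha$ real antisymmetric. They are orthogonal to the slice, because the tangent vectors of the slice commute with $A$. At generic points, slice and orbit have complementary dimensions. The metric on the slice is
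\[
2\sum_j\frac{da_j^2}{a_j^2}=2\sum_j\frac{d\xi_j^2}{1+\xi_j^2}.
\]

The affine maps $Z\mapsto hZh^T+X$ act transitively on $\mathcal O$, so the volume of the metric is a multiple of the invariant measure $(\det\Im Z)^{-m}dZ$. By Equation \eqref{eq:skew}, this is a multiple of $\prod_j(1+\xi_j^2)^m$ times the Haar measure. By Lemma \ref{lem:weyl}, its radial density is $\delta^2$. Integration by parts gives $2\Box=\delta^{-2}\sum_j\partial_j(1+\xi_j^2)\delta^2\partial_j$ on invariant functions. Finally, $\delta$ is a multiple of $\det[\phi_a(\xi_j)]$, so it is an eigenfunction of $\sum_jL_j$. The claim follows.
\end{proof}

For $\nu\in\C^r$, we put
\[
\Psi_\nu(Z)\defi\int_{\U(m)}\Delta_\nu(B(u\cdot Z))\,du,\qquad\boldsymbol\ell(\nu)_k\defi2(\nu_k+r-k)+1,
\]
whenever the integral converges.

\begin{lemma}\label{lem:poly}
If $\nu$ is a partition, then $\Psi_\nu$ is a multiple of $E_{\boldsymbol\ell(\nu)}$.
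\end{lemma}

\begin{proof}
The rational function $\Delta_\nu\circ B$ transforms by a character under the maps $Z\mapsto hZh^T+X$ with $h$ upper triangular. This group has an open orbit, on which $\Box(\Delta_\nu\circ B)/(\Delta_\nu\circ B)$ is constant. Being rational, the quotient is constant everywhere. Thus $\Delta_\nu\circ B$ is an eigenfunction of $\Box$, and so is its average $\Psi_\nu$.

On the slice, $B(u\cdot iA)=dA^{-1}d^T+cAc^T$. This is a sum of antisymmetric matrices of rank at most two, with coefficients $a_j^{\pm1}$. In the Pfaffian of its $2k\times2k$ corner, each monomial thus involves at most $k$ of the $a_j$, with exponents $\pm1$. The coefficient of $(a_1\cdots a_k)^{-1}$ is $\pm\det[d]_{2k}$. So $\Psi_\nu$ is a Laurent polynomial in the $a_j$, in which $\prod_ja_j^{-2\nu_j}$ has a positive coefficient.

By Equation \eqref{eq:slice}, $\Psi_\nu$ is invariant under permutations, sign changes and inversions of the $a_j$. It is therefore a symmetric polynomial in the $\xi_j^2$. Write $\mu\preceq\nu$ if $\sum_{j\le k}\mu_j\le\sum_{j\le k}\nu_j$ for all $k$. The monomial symmetric functions occurring in $\Psi_\nu$ are indexed by partitions $\mu\preceq\nu$, and $\nu$ does occur. Now $E_{\boldsymbol\ell(\mu)}$ is a non-zero multiple of the Schur polynomial of index $\mu$ in the $\xi_j^2$, plus Schur polynomials of smaller diagrams. Hence $\Psi_\nu$ is a linear combination of the $E_{\boldsymbol\ell(\mu)}$, $\mu\preceq\nu$, in which $E_{\boldsymbol\ell(\nu)}$ occurs.

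By Lemma \ref{lem:radial}, each $E_{\boldsymbol\ell(\mu)}$ is an eigenfunction of $2\Box$. The eigenvalue for $\nu$ exceeds that for $\mu$ by
\[
2\sum\nolimits_k(\nu_k-\mu_k)\bigl(\boldsymbol\ell(\nu)_k+\boldsymbol\ell(\mu)_k+1\bigr).
\]
The second factor is positive and strictly decreasing in $k$. By Abel summation, the sum is positive for $\mu\preceq\nu$, $\mu\ne\nu$. So only $E_{\boldsymbol\ell(\nu)}$ occurs.
\end{proof}

\subsection{The determinant formula}

We return to matrices of arbitrary size $m\ge2$.

\begin{proposition}\label{prop:det}
Let $\mathbf s$ be admissible and put $\ell_k\defi2k-1-2s_k$. There is a constant $C_m(\mathbf s)\ne0$ such that $\Phi^m_{\mathbf s}(Z)=C_m(\mathbf s)E_{\boldsymbol\ell}(\xi)$ for every $Z$ whose radial coordinates $\xi$ are finite.
\end{proposition}

\begin{proof}
First let $m=2r$. Fix $\xi,\xi'$ outside the zeros of $\delta$, and consider
\[
F\defi\Psi_\nu(\xi)E_{\boldsymbol\ell(\nu)}(\xi')-\Psi_\nu(\xi')E_{\boldsymbol\ell(\nu)}(\xi)
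\]
as a function of $\omega_k\defi\nu_k-\nu_{k+1}$, where $\omega_r\defi\nu_r$. It is holomorphic for $\Re\omega_k>0$. Since $B(u\cdot Z)$ is bounded in $u$, the estimate \eqref{eq:ybound} gives $|F|\le C^{1+\sum\Re\omega_k}$ for some $C$. By Lemma \ref{lem:poly}, $F$ vanishes when all $\omega_k$ are positive integers. Carlson's theorem, applied to one variable at a time, shows that $F=0$.

This extends by continuity to $\omega_1,\dots,\omega_{r-1}\ge0$. By Equation \eqref{eq:moment}, it then extends analytically in $\omega_r$ to $\Re\omega_r>-1/(2m)$. In particular, we may take $\nu=(-s_r,\dots,-s_1)$. By Jacobi's formula for complementary minors, $\Delta_{\mathbf s}(A)=\Delta_\nu(oA^{-1}o^T)$, where the permutation matrix $o$ reverses the order of the coordinates. So $\Psi_\nu=\Phi^m_{\mathbf s}$, while $\boldsymbol\ell(\nu)$ is $\boldsymbol\ell$ in reverse order. The functions $y_{\ell_k}$ belong to distinct eigenvalues of $L$, so $E_{\boldsymbol\ell}$ does not vanish identically. The claim follows, by the continuity and positivity of $\Phi^m_{\mathbf s}$.

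Now let $m=2r+1$. We may assume that $Z=Z_0\oplus0$, where $Z_0$ has size $2r$ and the same radial coordinates. For almost every $u=d+ic$,
\[
u\cdot Z=dc^{-1}-c^{-T}(Z+c^{-1}d)^{-1}c^{-1},
\]
where $c^{-1}d$ is real symmetric. Eliminating the last coordinate writes $(Z+c^{-1}d)^{-1}$ as a real matrix plus $V^T(Z_0+R')^{-1}V$. Here, $V$ is real, $R'$ is real symmetric, and both depend only on $u$. As in Equation \eqref{eq:resolvent}, we get
\[
\Im(u\cdot Z)=Y_u^T\,\Im(v_u\cdot Z_0)\,Y_u,
\]
with $v_u\in\U(2r)$ and a real $2r\times m$ matrix $Y_u$ that do not depend on $Z_0$. Replace $Z_0$ by $v\cdot Z_0$, which leaves $\Phi^m_{\mathbf s}(Z)$ unchanged, and average over $v\in\U(2r)$. The orthogonal factor in the QR decomposition of $Y_u$ is absorbed into $v$. By Equation \eqref{eq:conical},
\[
\Phi^m_{\mathbf s}(Z)=\Phi^{2r}_{\mathbf s}(Z_0)\int_{\U(m)}\Delta_{\mathbf s}(Y_u^TY_u)\,du .
\]
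This reduces the claim to the even case.
\end{proof}

\subsection{The gamma factors}

Put $G_c(\ell)\defi\Gamma(\frac{c-\ell}2)\Gamma(\frac{c+1+\ell}2)$. The functional equation and the duplication formula give
\begin{equation}\label{eq:G}
G_{c+2}(\ell)=\tfrac14\bigl(c(c+1)-\ell(\ell+1)\bigr)G_c(\ell),\qquad G_c(\ell)G_{c+1}(\ell)\doteq z_c(\ell).
\end{equation}
Let $V(\boldsymbol\ell)$ be the Vandermonde determinant of the numbers $\ell_k(\ell_k+1)$.

\begin{lemma}\label{lem:haar}
If $0<\ell_k\le2k-1$ for all $k$, then the Haar average of $E_{\boldsymbol\ell}$ over $\U(m)$ is
\[
\doteq V(\boldsymbol\ell)\prod_{k=1}^rG_{2(m-r)}(\ell_k).
\]
\end{lemma}

\begin{proof}
Up to sign, $\delta(\xi)\prod_j(1+\xi_j^2)^{-m}$ is the determinant of the functions $\xi_j(1+\xi_j^2)^{-b}$, where $m-r+1\le b\le m$. By \cite[7.512.10]{GR},
\[
\int_0^\infty y_\ell(\xi)\,\xi\,(1+\xi^2)^{-b}\,d\xi=\frac{\Gamma(3/2)}{2\Gamma(b)^2}\,G_{2b-2}(\ell)\qquad(0<\ell<2b-2).
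\]
By Lemma \ref{lem:weyl} and Andr\'eief's identity, the average is a multiple of $\det[G_{2b-2}(\ell_k)]$. By Equation \eqref{eq:G}, $G_{2b-2}/G_{2(m-r)}$ is a polynomial in $\ell(\ell+1)$ of exact degree $b-(m-r+1)$. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:transform}
In the situation of Theorem \ref{th:finite}, the radial coordinates of $Z$ are almost surely finite. Equation \eqref{eq:transform} holds for $\ell_k=2k-1-2s_k$, whenever $1/(2n)>s_1>\dots>s_p>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hua}\,(3), $\Im Z$ has rank $2p$ almost surely, which is the first statement.

Let $\tilde{\mathbf s}$ be $\mathbf s$, padded with zeros to length $q$. The corresponding parameter is $\tilde{\boldsymbol\ell}=(\ell_1,\dots,\ell_p,2p+1,\dots,n-1)$. We compute $\E\Delta_{\mathbf s}(\Im Z)$ twice, using first part (1) of Lemma \ref{lem:hua}, and then part (3) together with Equation \eqref{eq:conical}. In view of Proposition \ref{prop:det}, the result is
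\begin{equation}\label{eq:twoways}
C_N(\mathbf s)\,\E\,E_{\boldsymbol\ell}(\xi)=\E\Delta_{\mathbf s}(Y^TY)\cdot C_n(\tilde{\mathbf s})\,E_{\tilde{\boldsymbol\ell}}(\eta).
\end{equation}

The first factor on the right is an integral over the cone $\Omega$ of positive definite real $N\times N$ matrices. Let $d^*y=(\det y)^{-(N+1)/2}dy$, and let $y^{\mathbf m}\defi\prod_{j=1}^N(\det[y]_j)^{m_j-m_{j+1}}$, where $m_{N+1}=0$. If $m_j>(j-1)/2$ for all $j$, then
\[
\int_\Omega e^{-\tr xy}\,y^{\mathbf m}\,d^*y=\Gamma_\Omega(\mathbf m)\,(x^{-1})^{\mathbf m},
\]
where the Gindikin gamma function $\Gamma_\Omega(\mathbf m)$ is a constant multiple of $\prod_j\Gamma(m_j-\frac{j-1}2)$ \cite[Chapter VII]{FK}. We write $\det(1+y)^{-\tau}$ as a Laplace transform by this formula, and apply the formula twice more. This gives
\[
\int_\Omega y^{\mathbf m}\det(1+y)^{-\tau}\,d^*y=\frac{\Gamma_\Omega(\mathbf m)\,\Gamma_\Omega(\tau-m_N,\dots,\tau-m_1)}{\Gamma_\Omega(\tau,\dots,\tau)}.
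\]
By Lemma \ref{lem:hua}\,(2), the law of $Y^TY$ is proportional to $(\det y)^{n/2}\det(1+y)^{-\tau}d^*y$, with $\tau=n+(N+1)/2$. So we take $m_{2k-1}=m_{2k}=n/2+s_k$, and $m_N=n/2$ if $N$ is odd. We obtain
\begin{equation}\label{eq:beta}
\E\Delta_{\mathbf s}(Y^TY)\doteq\prod_{k=1}^pG_n(\ell_k)G_{n+1}(\ell_k).
\end{equation}

It remains to compare the two constants. Let $Z'$ be Hermitian of size $n$, with $\Cay(Z')$ Haar distributed. Then $\Cay([Z']_N)$ is Haar distributed as well, and $\Delta_{\tilde{\mathbf s}}(\Im Z')=\Delta_{\mathbf s}(\Im[Z']_N)$. Taking expectations, Proposition \ref{prop:det} and Lemma \ref{lem:haar} give
\[
C_n(\tilde{\mathbf s})\,V(\tilde{\boldsymbol\ell})\prod_{k=1}^pG_n(\ell_k)\doteq C_N(\mathbf s)\,V(\boldsymbol\ell)\prod_{k=1}^pG_{2(N-p)}(\ell_k).
\]
By Equation \eqref{eq:G}, $V(\tilde{\boldsymbol\ell})\doteq V(\boldsymbol\ell)\prod_kG_{n+1}(\ell_k)/G_{2p+1}(\ell_k)$. For either parity of $N$, we have $\{2(N-p),2p+1\}=\{N,N+1\}$. Therefore,
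\[
\frac{C_n(\tilde{\mathbf s})}{C_N(\mathbf s)}\doteq\prod_{k=1}^p\frac{z_N(\ell_k)}{G_n(\ell_k)G_{n+1}(\ell_k)}.
\]
Inserting this and Equation \eqref{eq:beta} into Equation \eqref{eq:twoways} completes the proof.
\end{proof}

\appendix

\section{Legendre transforms}\label{app:leg}

We prove the two analytic statements used in the proof of Theorem \ref{th:finite}. Write $y_\ell(\xi)=\xi h_\ell(\xi^2)$. Then $h_\ell(\sinh^2x)$ is a Jacobi function with parameters $(\alpha,\beta)=(\frac12,0)$, and its spectral parameter is real when $\Re\ell=-\frac12$. We use three classical facts \cite{Ko}.

First, there is a probability measure $\mu$ on the unit disc such that $h_\ell(\sinh^2x)=\int|\cosh x+\zeta\sinh x|^{\ell-1}d\mu(\zeta)$. For fixed $\xi$, this gives
\begin{equation}\label{eq:ybound}
|y_\ell(\xi)|\le C^{1+|\Re\ell|}.
\end{equation}
Secondly, Jacobi functions with $\alpha\ge\beta\ge-\frac12$ and real spectral parameter are bounded by $1$. Differentiating $h_\ell$ raises both $\alpha$ and $\beta$ by one, so
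\begin{equation}\label{eq:hbound}
|h_\ell^{(j)}(x)|\le C_j(1+|\ell|)^{2j}\qquad(x\ge0,\ \Re\ell=-\tfrac12).
\end{equation}
Thirdly, by the inversion formula, each $h\in C_c^\infty[0,\infty)$ is an integral of the $h_\ell$ over $\Re\ell=-\frac12$, with a rapidly decreasing coefficient.

\subsection{The kernel of the multiplier $z_N$}

Recall the kernel $K_N$ from Equation \eqref{eq:K}.

\begin{proposition}\label{prop:kernel}
Fix $x>0$. Then $K_N(\xi,x)=O(\xi^{-N-1})$ as $\xi\to\infty$, and for $-1<\Re\ell<N$,
\[
\int_0^\infty K_N(\xi,x)\,y_\ell(\xi)\,d\xi=z_N(\ell)\,y_\ell(x).
\]
\end{proposition}

\begin{proof}
The definitions make sense for $N=0$, with $k_0(\xi,\lambda)=f_\lambda(\xi)$, and we begin with this case. Let $-1<\ell<0$. The Legendre function $P_\ell$ is holomorphic off $(-\infty,-1]$ and decays like a negative power. Its odd part on the imaginary axis is $iP_\ell'(0)y_\ell(\xi)$, and $P'_\ell(0)\ne0$. Cauchy's formula in the right half-plane, at the points $\lambda$ and $-\lambda$, gives
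\[
\frac2\pi\int_0^\infty f_\lambda(\xi)\,y_\ell(\xi)\,d\xi=-\frac{P_\ell(\lambda)}{P_\ell'(0)}.
\]
Mehler's formula $\int_1^\infty P_\ell(\lambda)(\lambda+z)^{-1}d\lambda=z_0(\ell)P_\ell(z)$, at $z=\pm ix$, gives
\[
\int_1^\infty P_\ell(\lambda)f_\lambda(x)\,d\lambda=-z_0(\ell)P_\ell'(0)\,y_\ell(x).
\]
Together, these prove the identity for $N=0$ and $-1<\ell<0$.

Let $D_N\defi(-1)^N\partial_\xi^N(1+\xi^2)^N\partial_\xi^N$. Repeated differentiation of Legendre's equation shows that $D_N=\prod_{j=0}^{N-1}(j(j+1)-L)$, and likewise for $\tilde D_N$ and $\tilde L$. A direct computation shows that $L$ and $\tilde L$ agree on $(\lambda-i\xi)^{-1}$. Hence $k_N=D_Nk_0$ and $K_N=D_NK_0$, where
\[
K_0(\xi,x)=\frac2\pi\,\frac{\xi\arctan x-x\arctan\xi}{\xi^2-x^2}.
\]
For large $\xi$, this is a convergent power series in $1/\xi$ without constant term. So $(1+\xi^2)^N\partial_\xi^NK_0$ is a polynomial of degree less than $N$, plus another such series. This proves the decay of $K_N$.

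For $-1<\ell<0$, we may integrate by parts, one factor of $D_N$ at a time. The boundary terms vanish at $0$ by oddness, and at infinity because $y_\ell$ and $\xi y_\ell'$ tend to zero. Since $z_0(\ell)D_Ny_\ell=z_N(\ell)y_\ell$, the identity follows for these $\ell$. By the decay of $K_N$, both sides are holomorphic for $-1<\Re\ell<N$.
\end{proof}

\subsection{Uniqueness}

Let $\mathcal T\defi\{\boldsymbol\ell\in\C^p:-2k<\Re\ell_k<2k-1\text{ for all }k\}$.

\begin{proposition}\label{prop:unique}
The function $E_{\boldsymbol\ell}$ is bounded, locally uniformly in $\boldsymbol\ell\in\mathcal T$. If a finite signed symmetric measure $\mu$ on $[0,\infty)^p$ annihilates $E_{\boldsymbol\ell}$ for all $\boldsymbol\ell$ in a non-empty open subset of $\mathcal T\cap\R^p$, then $\mu=0$.
\end{proposition}

\begin{proof}
In the variables $x_j=\xi_j^2$, we have $E_{\boldsymbol\ell}=\det[h_{\ell_k}(x_j)]/\prod_{i<j}(x_j-x_i)$. This is holomorphic for $\Re x_j>-1$. The exponents of the hypergeometric equation at infinity show that $|h_{\ell_k}(z)|\le C(1+|z|)^{k-1}$ for $\Re z\ge-\frac12$, locally uniformly in $\boldsymbol\ell\in\mathcal T$.

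Let $0\le x_1\le\dots\le x_p$, and evaluate at $x_j+\zeta j(1+x_j)$, where $|\zeta|\le1/(2p)$. The numerator is at most a constant times $\Pi\defi\prod_j(1+x_j)^{j-1}$. The denominator is a polynomial in $\zeta$ whose leading coefficient is at least $\Pi$. By Jensen's formula, its geometric mean on $|\zeta|=1/(2p)$ is at least a constant times $\Pi$. Since $\log|E_{\boldsymbol\ell}|$ is subharmonic in $\zeta$, the bound follows.

Consequently, $\int E_{\boldsymbol\ell}\,d\mu$ is holomorphic on $\mathcal T$, and it vanishes there. Writing $E_{\boldsymbol\ell}$ as a determinant of divided differences, Equation \eqref{eq:hbound} shows that it is polynomially bounded in $\boldsymbol\ell$ when all $\Re\ell_k=-\frac12$. Using the inversion formula and Fubini's theorem, we may thus replace $h_{\ell_k}(x)$ by $x^{k-1}h(x)$, for any $h\in C_c^\infty[0,\infty)$. This gives $\int\prod_jh(x_j)\,d\mu=0$. By polarisation and symmetry, $\mu=0$.
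\end{proof}

\section{The Gaussian and the Lorentzian model}\label{app:univ}

In this appendix, $A$ is the Gaussian matrix of Equation \eqref{eq:PM}. The matrix $R$ is independent of $A$, and is either Gaussian as in Equation \eqref{eq:PM} or Lorentzian. For $A=0$, the equivalence of the two models is due to Brouwer \cite{Br}.

\subsection{Equality of the limits}

We express the scattering matrix through normalised characteristic polynomials, and control distant eigenvalues in the manner of Chhaibi, Najnudel and Nikeghbali \cite{CNN}.

Let $\mathsf A$ be an infinite real antisymmetric matrix whose entries above the diagonal are independent centred Gaussians of variance $t/2$. Let $X$ be an independent $\infty\times N$ matrix of standard real Gaussians. For $\zeta\in\C^N$ and a finitely supported real sequence $r$, put
\[
V\defi i\mathsf A+X\zeta\zeta^*X^T,\qquad F_\zeta(r)\defi\det(1+\diag(r)V).
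\]
We identify $r$ with the point $(r,\sum_jr_j)$ of $\ell^2\times\R$. These points are dense.

\begin{lemma}\label{lem:F}
The map $F_\zeta$ extends to a continuous map from $\ell^2\times\R$ to the square-integrable random variables. If all $r_j\ne0$ and $\sum_{j\le J}r_j\to\sigma$ along a sequence of $J$, then $F_0(r,\sigma)\ne0$ almost surely.
\end{lemma}

\begin{proof}
Expand $F_\zeta$ in the principal minors $\det V_I$. By exchangeability, $\E\det V_I\det V_{I'}$ is a number $c_{\alpha\beta\gamma}$ that depends only on the cardinalities $\alpha,\beta,\gamma$ of $I\setminus I'$, $I'\setminus I$ and $I\cap I'$. Thus
\begin{equation}\label{eq:second}
\E F_\zeta(r)F_\zeta(r')=\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}\,[x^\alpha y^\beta z^\gamma]\prod_j(1+xr_j+yr_j'+zr_jr_j').
\end{equation}
As $V-i\mathsf A$ has rank at most one, $|\det V_I|\le\|\mathsf A_I\|^{|I|-1}\|V_I\|$. The $L^s$ norm of $\|\mathsf A_I\|$ is $O(\sqrt{|I|}+\sqrt s)$. Hence $|c_{\alpha\beta\gamma}|\le C^kk^{k/2}$, where $k=\alpha+\beta+2\gamma$.

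Let $r,r'$ run through the terms of a sequence that converges in $\ell^2\times\R$. Each coefficient of the product is a polynomial in the mixed power sums of $r$ and $r'$, so it converges. To dominate the coefficients, apply the elementary inequality
\[
|1+v+v'|\le\exp(\Re v+3|v|^2+3|v'|)
\]
to all but finitely many factors, with $v=xr_j+yr_j'$ and $v'=zr_jr_j'$. For every $\varepsilon>0$, it bounds the product by $C_\varepsilon e^{\varepsilon\varrho^2}$ on $|x|=|y|=\varrho$, $|z|=\varrho^2$, uniformly along the sequence. Cauchy's estimate with $\varrho^2=k/\varepsilon$ bounds the coefficient by $C_\varepsilon(e^2\varepsilon/k)^{k/2}$. For small $\varepsilon$, dominated convergence shows that \eqref{eq:second} converges. Since $F_\zeta$ is real, it maps Cauchy sequences to Cauchy sequences in $L^2$. This proves the first statement.

For the second, we may take $J$ even, because $r_j\to0$. Like its approximants, $F_0(r,\sigma)$ is a polynomial of degree at most two in each of $\mathsf A_{12},\mathsf A_{34},\dots,\mathsf A_{J-1,J}$. Its top coefficient is
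\[
\pm r_1\cdots r_J\,F_0\Bigl(r\,1_{j>J},\;\sigma-\sum\nolimits_{j\le J}r_j\Bigr).
\]
The last factor tends to $F_0(0,0)=1$ in $L^2$. A non-zero polynomial in independent Gaussians is almost surely non-zero, so the claim follows.
\end{proof}

\begin{proposition}\label{prop:univ}
In both models, $S_M$ converges in law, and the limits coincide.
\end{proposition}

\begin{proof}
Let $\lambda_j$ be the eigenvalues of $MR$, ordered by increasing modulus, and let $r_j^M\defi1/\lambda_j$. In both models, the point process $\{\lambda_j\}$ is symmetric in law and converges to the orthogonal sine process of density $1/\pi$ \cite{Me}. The number of its points in an interval $I$ has mean and variance $O(1+|I|)$, uniformly in $M$. Indeed, this holds for the Gaussian and circular unitary ensembles, which are determinantal. These arise by keeping every other point in the superposition of two independent orthogonal ensembles, of sizes $M,M+1$ in the Gaussian case and $M,M$ in the circular case \cite{FR}.

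Integration by parts now shows that
\[
\E\sum_{|\lambda_j|>\Lambda}\lambda_j^{-2}=O(\Lambda^{-1}),\qquad\E\Bigl(\sum_{|\lambda_j|>\Lambda}\lambda_j^{-1}\Bigr)^2=O(\Lambda^{-1})
\]
for $\Lambda\ge1$, uniformly in $M$. So $(r^M,\sum_jr^M_j)$ converges in law in $\ell^2\times\R$, to the same limit $(r,\sigma)$ in both models. Here, $r$ lists the reciprocals of the points of the sine process, and $\sigma$ is their principal value sum. This limit satisfies the hypothesis of Lemma \ref{lem:F} almost surely. By Skorokhod's theorem, we may assume that the convergence is almost sure, with $\mathsf A$ and $X$ independent of the eigenvalues.

Pass to an eigenbasis of $R$. The law of $A$ is unchanged, and $W$ becomes an independent Haar frame. We realise it as $X_M(X_M^TX_M)^{-1/2}$, where $X_M$ consists of the first $M$ rows of $X$. Then $W^TH^{-1}W$ is distributed as $T_MK_MT_M$, where
\[
T_M\defi(X_M^TX_M/M)^{-1/2}\to1,\qquad K_M\defi X_M^T\bigl(\diag(\lambda)+i[\mathsf A]_M\bigr)^{-1}X_M.
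\]
We have $1+\zeta^*K_M\zeta=F_\zeta(r^M)/F_0(r^M)$. By Lemma \ref{lem:F} and polarisation, $K_M$ converges in probability, to a limit that is determined by $(r,\sigma)$, $\mathsf A$ and $X$. Since $S_M=(1-iK)(1+iK)^{-1}$ with $K=W^TH^{-1}W$, the proposition follows.
\end{proof}

\subsection{The perturbation near the leads}

\begin{proposition}\label{prop:border}
In the Lorentzian model, replacing $A_{11}$, $A_{12}$ and $A_{21}$ by zero changes $S_M$ by a matrix that tends to zero in probability.
\end{proposition}

\begin{proof}
All bounds in this proof are in probability, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Let $G\defi(R_{22}+iA_{22})^{-1}$. The law of $\Cay(R_{22})$ is invariant under multiplication by scalars of modulus one. The mean value property therefore gives, for fixed $A_{22}$ and $\varepsilon>0$,
\[
\E(R_{22}+iA_{22}-i\varepsilon)^{-1}=(iA_{22}-i(1+\varepsilon))^{-1}.
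\]
So the mean number of eigenvalues of $G^{-1}$ in $[-\varepsilon,\varepsilon]$ is at most $2n\varepsilon$, whence $\|G\|_2=O(n)$.

We use the notation of Lemma \ref{lem:hua}. Since $GR_{22}=1-iGA_{22}$, we also have $\|GC\|_2=O(n)$. The matrix $Y$ is independent of $GC$, and its law is invariant under $\mathrm O(n)$. By the integral over $\Omega$ in the proof of Proposition \ref{prop:transform}, each of its columns has mean squared length $1$. Hence $\|GR_{21}\|_2=\|GCY\|_2=O(n^{1/2})$.

The entries of $A_{11}$ and $A_{21}$ are independent of $R$ and $G$, and have variance $O(n^{-2})$. It follows that
\[
A_{11}=O(n^{-1}),\qquad A_{21}^TGR_{21}=O(n^{-1/2}),\qquad A_{21}^TGA_{21}=O(n^{-2}\tr|G|)=O(n^{-1/2}).
\]
Thus the matrix $Z$ in Equation \eqref{eq:schur} changes by $O(n^{-1/2})$. As $\Cay$ is Lipschitz on Hermitian matrices, this proves the claim.
\end{proof}

\begin{thebibliography}{99}

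\bibitem{BM} H.~U. Baranger and P.~A. Mello, \emph{Mesoscopic transport through chaotic cavities: a random $S$-matrix theory approach}, Phys. Rev. Lett. \textbf{73} (1994), 142.

\bibitem{Be} C.~W.~J. Beenakker, \emph{Random-matrix theory of quantum transport}, Rev. Mod. Phys. \textbf{69} (1997), 731.

\bibitem{BK} F.~A. Berezin and F.~I. Karpelevi\v c, \emph{Zonal spherical functions and Laplace operators on some symmetric spaces}, Dokl. Akad. Nauk SSSR \textbf{118} (1958), 9.

\bibitem{BC} B. B\'eri and J. Cserti, \emph{Weak localization correction to the density of transmission eigenvalues in the presence of magnetic field and spin-orbit coupling for a chaotic quantum dot}, arXiv:cond-mat/0609086.

\bibitem{Br} P.~W. Brouwer, \emph{Generalized circular ensemble of scattering matrices for a chaotic cavity with nonideal leads}, Phys. Rev. B \textbf{51} (1995), 16878.

\bibitem{CNN} R. Chhaibi, J. Najnudel and A. Nikeghbali, \emph{The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios}, Invent. Math. \textbf{207} (2017), 23.

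\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{FR} P.~J. Forrester and E.~M. Rains, \emph{Interrelationships between orthogonal, unitary and symplectic matrix ensembles}, in: Random Matrix Models and Their Applications, MSRI Publ. \textbf{40}, Cambridge University Press, 2001.

\bibitem{Fr} K. Frahm, \emph{Crossover of magnetoconductance autocorrelation for a ballistic chaotic quantum dot}, arXiv:cond-mat/9504104.

\bibitem{FP} K. Frahm and J.-L. Pichard, \emph{Magnetoconductance of ballistic chaotic quantum dots: a Brownian motion approach for the $S$-matrix}, arXiv:cond-mat/9504098.

\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem{Hu} L.~K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains}, Amer. Math. Soc., 1963.

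\bibitem{JPB} R.~A. Jalabert, J.-L. Pichard and C.~W.~J. Beenakker, \emph{Universal quantum signatures of chaos in ballistic transport}, Europhys. Lett. \textbf{27} (1994), 255.

\bibitem{KFI} M. Kieburg, P.~J. Forrester and J.~R. Ipsen, \emph{Multiplicative convolution of real asymmetric and real anti-symmetric matrices}, Adv. Pure Appl. Math. \textbf{10} (2019), 467.

\bibitem{Ko} T.~H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in: Special Functions: Group Theoretical Aspects and Applications, Reidel, 1984.

\bibitem{KP} S. Kumar and A. Pandey, \emph{Conductance distributions in chaotic mesoscopic cavities}, arXiv:1105.4361.

\bibitem{Me} M.~L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.

\bibitem{PM} A. Pandey and M.~L. Mehta, \emph{Gaussian ensembles of random Hermitian matrices intermediate between orthogonal and unitary ones}, Comm. Math. Phys. \textbf{87} (1983), 449.

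\bibitem{PWZLW} Z. Pluha\v r, H.~A. Weidenm\"uller, J.~A. Zuk, C.~H. Lewenkopf and F.~J. Wegner, \emph{Crossover from orthogonal to unitary symmetry for ballistic electron transport in chaotic microstructures}, Ann. Physics \textbf{243} (1995), 1; arXiv:cond-mat/9412061.

\bibitem{Ra} J. Rau, \emph{Brownian-motion model of parametric correlations in ballistic cavities}, Phys. Rev. B \textbf{51} (1995), 7734.

\bibitem{Yo} D.~C. Youla, \emph{A normal form for a matrix under the unitary congruence group}, Canad. J. Math. \textbf{13} (1961), 694.

\end{thebibliography}

\end{document}
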